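# Which nearest-neighbour particle systems on ℤ are Pfaffian?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garrod, Poplavskyi, Tribe and Zaboronski proved that annihilating–coalescing random walks on ℤ form Pfaffian point processes, for inhomogeneous rates and all deterministic initial conditions. We determine every two-state nearest-neighbour reaction rule with this property. There are five free-fermion families and one determinantal family. Every other rule fails to be Pfaffian, for a suitable initial condition and almost every choice of finitely many bond speeds.

## 1. Results

A *rule* is a Markov generator $h$ on $\{0,1\}^2$, so it consists of twelve nonnegative rates. Let $h_x$ be $h$ acting on the sites $x,x+1$. Bounded *speeds* $\lambda_x\ge0$ define a process $\eta_t\in\{0,1\}^{\mathbb Z}$ with generator $H=\sum_x\lambda_xh_x$.

A random configuration is *Pfaffian* if $\mathbb E\prod_{x\in A}\eta(x)=\operatorname{Pf}[\mathbf K(x,y)]_{x,y\in A}$ for all finite $A$, where $\mathbf K$ is an antisymmetric kernel with $2\times2$ blocks. Complex entries are allowed.

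### Previous results

The main theorem of [1] says that the rules (1) below are Pfaffian at fixed times, for inhomogeneous rates and all deterministic initial conditions. It has been extended in several ways.

- Garrod, Tribe and Zaboronski [2] added annihilating walks with pair immigration, which form part of family (2) below. They also added homogeneous branching–coalescing walks whose branching rates are proportional to the jump rates. They remark that this restriction seems necessary.
- Śniady [3] treated pure coalescence for general skip-free dynamics, including time-dependent ones.
- Tribe and Zaboronski [4] treated the entrance laws of the Brownian systems.
- Povolotsky, Tribe and Zaboronski [5] showed that on a ring the correlations are combinations of two Pfaffians.

These results give sufficient conditions. In physics, the rules that are locally similar to free fermions have been listed [6], and the solvability of models of types (1)–(5) is classical. Such lists cannot show that another rule is not Pfaffian, because a kernel may depend arbitrarily on time, on the speeds and on the initial condition. I know of no earlier converse to [1].

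### The classification

Let $F$ be the space of functions $\{0,1\}\to\mathbb C$, and let $\mathbf 1$ be the constant function. A rule acts on $F\otimes F$. Call it

- *free* if some $X\in\operatorname{End}F$ with $X^2=I$ and $\operatorname{tr}X=0$ satisfies $[h,X\otimes X]=0$ and $\operatorname{tr}(h\,(X\otimes X))=0$;
- *shielded* if it preserves both $v\otimes F$ and $F\otimes v$ for some nonzero $v\in F$.

For example, every rule in which no 1 ever becomes 0 is shielded, with $v$ the indicator of 0.

**Theorem 1.** *For a rule $h$ the following are equivalent.*

*(a) $\eta_t$ is Pfaffian for all bounded speeds, all deterministic initial conditions and all $t\geq 0$.*

*(b) $h$ is free or shielded.*

*(c) $h$ is shielded or, possibly after exchanging 0 and 1, belongs to one of the following families. Unlisted rates are zero.*

1. *$10\to01$ at rate $p$, $01\to10$ at rate $q$, and $11\to01,\,10,\,00$ at rates $(1-\theta)p$, $(1-\theta)q$, $\theta(p+q)$, where $\theta\in[0,1]$.*
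2. *$10\to01$, $01\to10$, $00\to11$, $11\to00$ at rates $p,q,u,w$ with $u+w=p+q$.*
3. *$10\leftrightarrow01$, $11\to01$, $11\to10$ at a common rate $p>0$, and $01\to11$, $10\to11$ at a common rate.*
4. *$01,10\to00$ at rate $p$ and $01,10\to11$ at rate $q$, where $0<p<q$.*
5. *Only one site flips at a time, and the flip rate of each site depends only on whether the two sites agree.*

*If these conditions fail, there are a finite interval $\Lambda$ and an initial word on $\Lambda$ with the following property. Fix $t>0$, the remaining initial values, and the speeds of the bonds not meeting $\Lambda$. Then, for Lebesgue-almost all speeds of the bonds meeting $\Lambda$, the law of $\eta_t$ is neither Pfaffian nor a weak limit of Pfaffian laws.*

The main new assertion is (a)⇒(b). The positive direction holds in the following wider form, which contains the main theorem of [1].

**Theorem 2.** *Let the rule depend on the bond and, in a piecewise constant way, on time, with bounded rates. Suppose all the rules are free with the same $X$, or all are shielded with the same $v$. Then $\eta_t$ is Pfaffian for every product initial law. In the shielded case it is determinantal.*

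**Corollary 3.** *Let particles jump at rates $p,q$ with $p+q>0$. Allow arbitrary rates for $11\to01,10,00$, and no other transitions. Then (a) holds if and only if the rates are those of family (1). In particular (a) fails for every simple exclusion process.*

*Proof.* Such a rule lies in the list only if it is of type (1). To see that it is not shielded, assume $p>0$. If $v$ is nonconstant, then $h(v\otimes\mathbf 1)\in v\otimes F$ vanishes at 00 but not at 10, so $v(0)=0$. Then $h(\mathbf 1\otimes v)\in F\otimes v$ vanishes at 10, which is false. If $v$ is constant, the flip rate of the right site would be the same at 00 and 10, which is also false. ∎

As in [1], condition (a) ranges over inhomogeneous, time-independent speeds. I do not classify the rules that are Pfaffian only at constant speed. That class is larger, since it contains the asymmetric branching models of [2].

**Outline of the converse.** Pfaffian laws on $n$ sites have $O(n^2)$ parameters. By attaching long chains of slow bonds, we deduce a quadratic bound on the span of the time evolution of a certain nested commutator. Taking tensor products turns this bound into conditions on two or three sites, which we then solve. The counting step is in the spirit of the Nechiporuk–Kalorkoti method in complexity theory [7].

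## 2. Linear algebra

Functions are columns and measures are rows. The point masses are $\delta_0,\delta_1$, and $\partial=\delta_1-\delta_0$. The matrix units are $E_{ij}$. On two sites we abbreviate $f\otimes\mathbf 1$ and $\mathbf 1\otimes f$ to $f$ and $f'$.

On $\mathfrak{sl}_2$ put $\langle a,b\rangle=\operatorname{tr}ab$, so that $ab+ba=\langle a,b\rangle I$. For $X\neq0$ we have $X^\perp=[X,\mathfrak{sl}_2]$, and the commutator of two independent elements of $X^\perp$ is a nonzero multiple of $X$. If $X$ is invertible we scale it so that $X^2=I$. Otherwise $X=v\ell$ for a column $v$ and a row $\ell$ with $\ell v=0$, and $X^\perp$ is the stabiliser of $\mathbb Cv$.

Write
$$h=cI+h_L\otimes I+I\otimes h_R+J,\qquad J=\sum_{j=1}^ra_j\otimes b_j,$$
with $h_L,h_R,a_j,b_j$ traceless and $r$ minimal. Put $U=\operatorname{span}(a_j)$, $R=\operatorname{span}(b_j)$ and $J(x,y)=\sum_j\langle a_j,x\rangle\langle b_j,y\rangle$. Then $h$ is free with respect to $X$ exactly when it commutes with $X\otimes X$ and $U,R\subset X^\perp$.

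Suppose $Y^2=I$, $\operatorname{tr}Y=0$ and $U\subset Y^\perp$. Then the partial trace of $(Y\otimes I)h$ over the first site is scalar. Writing this out gives two normal forms. If $s=Y\mathbf 1$ is nonconstant and $h(ss')=0$, then
$$hs=A+Bs+Css',\qquad hs'=A'+B's'+Ass'.\tag{2.1}$$
If $Y\mathbf 1=\mathbf 1$ and $Y\sigma=-\sigma\ne0$, then
$$\begin{aligned}h\sigma&=A+d\sigma+p\sigma',\\ h\sigma'&=A'+q\sigma+d'\sigma'+C\sigma\sigma',\\ h(\sigma\sigma')&=B+A'\sigma+C'\sigma'+(d+d')\sigma\sigma'.\end{aligned}\tag{2.2}$$

For a finite Markov generator $G$, the eigenvalue 0 is semisimple and all other eigenvalues have negative real part. So $G$ and its semisimple part $K$ have the same left and right kernels. A left eigenvector of $K$ with nonzero total mass lies in the left kernel. We write $k$ for the semisimple part of $h$. It is not scalar unless $h=0$.

## 3. Proof of Theorem 2, and of (b)⇔(c)

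Suppose $g\in F$ is nonconstant and $\mathbb E\prod_{x\in A}g(\eta(x))=\operatorname{Pf}M_A$ for all finite $A$. Then $\eta$ is Pfaffian with kernel
$$\mathbf K(x,y)=\frac{M(x,y)-g(0)\,1_{x=y}\begin{pmatrix}0&1\\-1&0\end{pmatrix}}{g(1)-g(0)},$$
as one sees by expanding the Pfaffian of the sum. The analogous statement holds for determinants, and determinantal processes are Pfaffian.

### Shielded rules

The two bonds at $x$ preserve the functions having the factor $v$ at $x$, and act on them as one-site operators at $x\pm1$. The evolutions to the left and right of $x$ therefore separate. On a half-line the evolution is generated by a Markov generator plus a bounded operator, so it is well defined. Hence, for $x_1<\dots<x_n$ and suitable functions $a,g,b$,
$$\mathbb E\prod_iv(\eta_t(x_i))=a(x_1)\,g(x_1,x_2)\cdots g(x_{n-1},x_n)\,b(x_n).$$
This equals $\det[b(x_i)a(x_j)-g(x_i,x_j)1_{i<j}]$, because the adjugate of a strictly upper triangular matrix vanishes outside its upper right corner.

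This settles nonconstant $v$. For constant $v$, the same separation shows that $\eta_t$ is one-dependent. Every one-dependent point process on $\mathbb Z$ is determinantal, by Borodin, Diaconis and Fulman [8].

### Free rules

We use the argument of [1]. Let $u_t(y_1,\dots,y_{2n})$ be defined for all $n$ and all weakly increasing arguments in a finite interval. Suppose that $u_t(\emptyset)=1$, that two equal arguments may be deleted, and that $\partial_tu=\sum_iL_{y_i}u$ at strictly increasing arguments, with $L$ tridiagonal. Then $\operatorname{Pf}[u_t(y_i,y_j)]_{i<j}$ solves the same finite linear system. So it equals $u_t$ if it does at time 0.

For product initial laws, the time 0 identities needed below follow by continuity from $\operatorname{Pf}[a_ib_j]_{i<j}=a_1b_2a_3b_4\cdots$. We may work in finite volume, since expectations of local functions converge as the volume grows.

*Case 1: $s=X\mathbf 1$ is nonconstant.* Commutation with $X\otimes X$ and (2.1) give
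$$h(ss')=0,\qquad hs=p-cs+q\,ss',\qquad hs'=q-cs'+p\,ss'.\tag{3.1}$$
Thus $u_t(y)=\mathbb E\prod_i\prod_{y_{2i-1}\le x<y_{2i}}s(\eta_t(x))$ solves the system with $Lf(y)=pf(y-1)-cf(y)+qf(y+1)$. The coefficients are those of the bond $(y-1,y)$. Taking intervals of length one gives $\mathbb E\prod_{x\in A}s(\eta_t(x))=\operatorname{Pf}M_A$, where
$$M(x,y)=[u_t(x+i,y+j)]_{i,j\in\{0,1\}}\quad(x<y),\qquad M_{12}(x,x)=u_t(x,x+1).$$

*Case 2: $X\mathbf 1=\mathbf 1$, after a change of sign.* In (2.2) we now have $A=A'=C=C'=0$, so
$$h(\sigma\sigma')-\sigma\,h\sigma'-\sigma'h\sigma=B-q\sigma^2-p\sigma'^2.$$
Sum over the four states, with sign $+$ at 00, 11 and sign $-$ at 01, 10. The right side gives 0. The left side gives $(\sigma(1)-\sigma(0))^2$ times the sum of the four double-flip rates. So there are no double flips, and both sides vanish.

If $\sigma^2$ is nonconstant, then $p=q=0$. The sites evolve independently and the rule is shielded with $v=\mathbf 1$.

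Otherwise take $\sigma=\pm1$. The rule is then of type (5). Write $\sigma_x=\sigma(\eta_t(x))$ and $m_x=\mathbb E\sigma_x$. The even moments of the $\sigma_x$ solve the system above, and adding a frozen spin $+1$ at the far left covers the odd moments. So $\mathbb E\prod_{x\in A}\sigma_x$ is the Pfaffian of $[\mathbb E\sigma_x\sigma_y]_{x<y}$, bordered by the row $(m_x)$ when $|A|$ is odd. In both cases it equals $\operatorname{Pf}M_A$, where
$$M(x,y)=\begin{pmatrix}\mathbb E\sigma_x\sigma_y&m_x\\-m_y&-1\end{pmatrix}\quad(x<y),\qquad M_{12}(x,x)=m_x.$$
Indeed, listing all first components before all second components costs the sign $(-1)^{\lfloor|A|/2\rfloor}$. The off-diagonal block then has rank one, so it is used once if $|A|$ is odd and not at all otherwise. Every principal Pfaffian of size $2j$ in the second diagonal block equals $(-1)^j$, which cancels the sign. This proves Theorem 2. ∎

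### The list

It remains to solve (3.1). After rescaling $s$ and possibly exchanging 0 and 1, we have $s(0)=1$ and $s(1)=b\neq1$ with $|b|\le1$. Then (3.1) is equivalent to
$$h(ss')=0,\quad hs=A-cs+Dss',\quad hs'=A'-cs'+D'ss',\quad (D',D)=\omega(A,A')$$
for some $\omega\ne0$. The harmonic function $ss'$ takes the values $1,b,b,b^2$.

If $b=-1$, only double flips occur, and the absence of $s'$ from $hs$ says $u+w=p+q$. This is (2).

Otherwise 00 is absorbing by the maximum principle, so $A+D=A'+D'=c$. The left site flips at rates $D,A,A-Db$ in the states $01,10,11$. The right site flips at rates $A',D',A'-D'b$. Hence $b$ is real unless $h=0$.

- If $b=-\theta<0$, the set $\{01,10\}$ cannot be left. So $A=D'=p$ and $A'=D=q$ are the jump rates. The two flip rates at 11 and harmonicity determine the three exits from 11, giving (1).
- If $b=0$, the state 00 is never entered. The jump rates are $A,A'$, and so are the coalescence rates. The branching rates are $(\omega-1)A$ and $(\omega-1)A'$. Since $(\omega-1)(A-A')=0$, we obtain (1) with $\theta=0$, or (3).
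- If $b>0$, the state 11 is absorbing too. Then $D=D'$ and $A=A'=Db$, and harmonicity excludes jumps. This is (4).

Conversely, families (1)–(4) satisfy these equations with $b=-\theta,\,-1,\,0,\,p/q$ respectively. Family (5) has the form of Case 2. This proves (b)⇔(c).

## 4. Rank bounds

For a set $B$ of $m$ sites, let $\mathcal V_B$ be the Zariski closure of the set of vectors $(\operatorname{Pf}\mathbf K_A)_{A\subset B}$. Its dimension is at most $m(2m-1)$. In Sections 4–8 we assume only:

**(P)** On every finite interval $\Lambda$, for all nonnegative speeds and deterministic initial conditions, the correlations at time 1 lie in $\mathcal V_\Lambda$.

We shall show that $h$ is free or shielded. Upper bounds on ranks survive limits and analytic continuation, and they add when families of vectors are added. We use these facts freely.

**Lemma 4.** *Each of the following families of functionals, on the functions $f$ of $\eta_1|_B$, spans a space of dimension at most $m(2m-1)$:*

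*(i) $f\mapsto\operatorname{Cov}(f,\eta_1(y))$, for $y\notin B$;*

*(ii) the derivatives of $\mathbb Ef$ with respect to the speeds.*

*Proof.* Part (ii) holds because the speeds are mapped analytically into $\mathcal V_B$.

For (i), consider a Pfaffian vector with $c=\mathbf K_{12}(y,y)\neq0$. The Schur complement formula gives $\operatorname{Pf}\mathbf K_{A\cup y}=c\operatorname{Pf}(\mathbf K+c^{-1}W)_A$, where $W$ is antisymmetric, has rank at most 2, and does not depend on $A$. A Pfaffian is affine along such a direction. So the vector $(\operatorname{Pf}\mathbf K_{A\cup y}-c\operatorname{Pf}\mathbf K_A)_A$ lies in the image of the differential of $\mathbf K_B\mapsto(\operatorname{Pf}\mathbf K_A)_A$. The rank bound extends to the Zariski closure. ∎

### Slow bonds

Consider finitely many sites $0,1,2,\dots$ with initial law $\bigotimes\mu_x$ and all speeds $\varepsilon$. Put
$$\xi_x=\eta-\mu_x(\eta),\qquad f_x=\mathbf 1+z_x\xi_x,\qquad \varphi_x=\partial-z_x\mu_x,$$
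so that $I=f_x\mu_x+\xi_x\varphi_x$. To the bond $(x,x+1)$ attach the numbers
$$\begin{aligned}\alpha&=(\varphi_x\otimes\mu_{x+1})h(f_x\otimes\xi_{x+1}),&\gamma&=(\mu_x\otimes\mu_{x+1})h(\xi_x\otimes\xi_{x+1}),\\ \kappa&=(\varphi_x\otimes\varphi_{x+1})h(f_x\otimes f_{x+1}),&\beta&=(\mu_x\otimes\varphi_{x+1})h(\xi_x\otimes f_{x+1}).\end{aligned}$$
Note that $\kappa=0$ if $z_x=z_{x+1}=0$. Let $Vg(s)=\int_0^sg$ and $V^*g(s)=\int_s^1g$. Define $(u_0,w_0)=(0,1)$ and
$$u_{x+1}=V(\alpha u_x+\gamma w_x),\qquad w_{x+1}=V^*(\kappa u_x+\beta w_x).\tag{4.1}$$

**Lemma 5.** *At time 1 and at $z_0=z_y=0$,*
$$\frac{\partial^2}{\partial z_0\,\partial z_y}\log\mathbb E\prod_{x\le y}f_x=\varepsilon^yu_y(1)+O(\varepsilon^{y+1}).$$

*Proof.* Give the bonds separate speeds. The left side vanishes when any of the first $y$ speeds does, so we need the coefficient of their product. Modulo the squares of the speeds, each bond acts at most once, at a time in $[0,1]$.

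At a site shared by two acting bonds, insert $I=f\mu+\xi\varphi$ between the two operators. The first term cuts the chain. The expectation becomes a sum, over families of bond-disjoint intervals, of products of connected weights. Its logarithm is the sum of the connected weights.

At an interior site of a connected weight, the earlier bond is evaluated between $\mu$ and $\xi$, and the later bond between $\varphi$ and $f$. At the end sites, differentiation replaces $f$ by $\xi$. This gives (4.1), where $u_x(s)$ and $w_x(s)$ collect the terms in which the bond $(x-1,x)$ acts before and after time $s$. ∎

### Probing one end of a chain

Define the one-site operator $Sg=(\partial\otimes I)h(\mathbf 1\otimes g)$. It kills $\mathbf 1$, and it equals $\sum_j\partial(a_j\mathbf 1)b_j$ plus a scalar. So the following are equivalent: $S\neq0$; $h$ does not preserve $\mathbf 1\otimes F$; some element of $U$ does not preserve the constants. In this case we say that $h$ *transmits to the right*. Transmission to the left is the mirror notion.

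A rule that transmits in neither direction is shielded with $v=\mathbf 1$. By reflection, **we assume from now on that $h$ transmits to the right.**

Choose $\rho\in\{0,1\}$ with $\delta_\rho S\eta\neq0$. Take $\mu=\delta_\rho$, $\xi=\eta-\rho$ and $z=0$ in the definitions above, so that $\alpha=\mu S\xi\neq0$. Put
$$D_0g=(I\otimes\mu)h(g\otimes\xi),\qquad D_1g=(I\otimes\partial)h(g\otimes\mathbf 1),\qquad D=D_0-\tfrac\gamma\alpha D_1.$$
Then $D\in U+\mathbb CI$, and $D\mathbf 1=\alpha\xi+\text{const}$.

**Lemma 6.** *Consider any finite chain with generator $H$ and initial state $\eta$. Let $D$ act on its last site $n$, and let $B$ be a set of $m$ of its sites. On functions of $B$, the functionals*
$$f\mapsto\delta_\eta e^{\tau H}De^{(1-\tau)H}f,\qquad0\le\tau\le1,$$
*span a space of dimension at most $4m^2$.*

*Proof.* Attach on the right an arbitrarily long chain with initial values $\rho$ and speeds $\varepsilon$. Restrict to $f$ with $\delta_\eta e^Hf=0$, and put $A_i(\tau)=\delta_\eta e^{\tau H}D_ie^{(1-\tau)H}f$.

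The proof of Lemma 5 applies with the original chain in place of site 0. It shows that the leading coefficient of $\operatorname{Cov}(f,\eta_1(n+j))$ is $u_j(1)$, where (4.1) now starts from $(u_1,w_1)=(VA_0,V^*A_1)$.

Next differentiate $\mathbb Ef$ with respect to the speed of the bond $(n+j,n+j+1)$, for $j\ge1$. Since $h$ kills constants, at order $\varepsilon^j$ the new bonds must be applied to $f$ in order from left to right. The coefficient is
$$\gamma'\beta^{j-1}\int_0^1\frac{\tau^j}{j!}A_1(\tau)\,d\tau,\qquad\gamma'=(\mu\otimes\mu)h(\xi\otimes\mathbf 1).$$
In the state $\rho\rho$, the double-flip rate is $\gamma$ and the flip rate of the left site is $|\gamma'|$. So $\gamma\neq0$ implies $\gamma'\neq0$.

By Lemma 4, all these leading coefficients vanish for $f$ in a subspace of codimension at most $1+2m(2m-1)\le4m^2$. For such $f$, the derivative coefficients give $\beta\gamma A_1\equiv0$. Then (4.1) gives, for $j\ge1$,
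$$0=\frac{j!}{\alpha^j}u_{j+1}(1)=\int_0^1(1-\tau)^j\Big(A_0-\frac\gamma\alpha A_1\Big)d\tau+\frac\gamma\alpha\int_0^1A_1\,d\tau.$$
Letting $j\to\infty$ shows that the last term is zero. Hence $A_0-\frac\gamma\alpha A_1\equiv0$. ∎

## 5. From rank bounds to local conditions

Write $T(\tau)=e^{\tau H}Te^{-\tau H}$. Call a sequence of operators $T_n$ on the sites $1,\dots,n$ *small* if the rows $\delta_\eta T_n(\tau)$, $0\le\tau\le1$, span a space of dimension $O(n^2)$, uniformly in $\eta$ and the speeds. This space is also spanned by the rows $\delta_\eta(\operatorname{ad}H)^jT_n$. Since $e^H$ is invertible, Lemma 6 says that $D$, placed at site $n$, is small.

For one-site operators $b,a$ define the *string*
$$\Omega_n(b,a)=\sum_{j_1,\dots,j_{n-1}}[b,a_{j_1}]\otimes[b_{j_1},a_{j_2}]\otimes\cdots\otimes[b_{j_{n-1}},a].$$

**Lemma 7.** *Let $b$ act on site 1 and $D$ on site $n$. Let $g_j(s)=s^j$, or let $g_j(s)=e^{js}-1$. Suppose the rows*
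$$\int_0^\tau g_j(s)\,\delta_\eta[b(s),D(\tau)]\,ds,\qquad0<\tau\le1,\tag{5.1}$$
*span a space of dimension $O(n^2)$, uniformly in $j\geq1$, $\eta$ and the speeds. Then $\Omega_n(b,D)$ is small.*

*Proof.* The operator $(\operatorname{ad}H)^ib$ is supported on $[1,i+1]$. Therefore
$$[b(s),D(\tau)]=\pm\lambda_1\cdots\lambda_{n-1}\frac{(\tau-s)^{n-1}}{(n-1)!}\,\Omega_n(b,D)(\tau)+O((\tau-s)^n).$$
Divide (5.1) by $\int_0^\tau g_j(s)(\tau-s)^{n-1}ds$ and let $j\to\infty$. This proves the bound for positive speeds. The general case follows by a limit. ∎

**Proposition 8.** *$\Omega_n(S,D)$ is small, and it is nonzero for every $n$.*

*Proof.* Attach the sites $-j,\dots,0$ on the left, with speeds $\varepsilon$. Give them the initial value $\rho$, except at $-j$. Apply Lemma 6 with $B=[1,n]$ to both initial values at $-j$, and subtract. The leading order is $\varepsilon^{j+1}$, and at that order the new bonds are applied to $f$ from right to left. After removing the factors $e^H$ and $\alpha^j/j!$, the coefficient is
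$$\int_0^\tau s^j\delta_\eta S(s)D(\tau)\,ds+\int_\tau^1s^j\delta_\eta D(\tau)S(s)\,ds.$$
These rows span dimension at most $8n^2$. They differ from (5.1) by $\delta_\eta D(\tau)\int_0^1s^jS(s)\,ds$, and those rows span dimension at most $4n^2$. So Lemma 7 applies.

For nonvanishing, put $P_1=S$ and $P_{x+1}=[h_x,P_x]$, so that $[P_n,D]=\pm\Omega_n(S,D)$. The operator $P_x$ kills every function that does not depend on the sites $\le x$. Let $c_x=\mu^{\otimes n}P_x\xi_x$. Then $c_1=\alpha$ and $c_{x+1}=-\mu^{\otimes n}P_xh_x\xi_{x+1}=-\alpha c_x$. Hence $\mu^{\otimes n}[P_n,D]\mathbf 1=\alpha c_n\neq0$. ∎

Let $G=\sum\lambda_xh_x$ be a generator on a fixed finite block, with semisimple part $K$. Call an operator $Q$ on the block *good for $G$* if, for each configuration $\psi$, the rows $\delta_\psi(\operatorname{ad}K)^jQ$, $j\geq0$, lie in one line. On two sites, *good* means good for $h$.

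**Lemma 9.** *Let $T_n$ be small. Suppose that for every $N$ a nonzero multiple of $Q^{\otimes N}$, on $N$ disjoint blocks, is obtained from some $T_n$ with $n=O(N)$ by contracting the other sites. The contraction applies one point mass on the left and any function on the right, except that an arbitrary linear functional may be used at one site. Then $Q$ is good for every $G$ on the block.*

*Proof.* Take $H=\sum_i\theta_iG_i$, with copies $G_i$ of $G$ on the blocks and generic $\theta_i>0$. Different tuples of eigenvalues of the $\operatorname{ad}G_i$ then give different eigenvalues of $\operatorname{ad}H$. So each $\operatorname{ad}K_i$ is a polynomial in $\operatorname{ad}H$.

An arbitrary functional at one site is a sum of two contractions with point masses. Hence the rows $\bigotimes_i\delta_\psi(\operatorname{ad}K)^{j_i}Q$ span dimension $O(N^2)$. If $Q$ were not good, then for some $\psi$ they would span dimension at least $2^N$. ∎

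**Lemma 10.** *The row space of a good $Q$ is $K$-invariant. An invertible good $Q$ commutes with $K$.*

*Proof.* If $\delta_\psi Q\neq0$, then $\delta_\psi QK\in\delta_\psi KQ+\mathbb C\,\delta_\psi Q$. This proves the first claim.

If $Q$ is invertible, then $[K,Q]=\Delta Q$ and $[K,[K,Q]]=\Delta'Q$ with $\Delta,\Delta'$ diagonal. So $[K,\Delta]=\Delta'-\Delta^2$ is diagonal. Its diagonal entries vanish, so it is zero. Therefore $K$ kills the indicator of each level set $\{\Delta=c\}$, and $-c$ is an eigenvalue of $K-\Delta=QKQ^{-1}$. Thus $c=0$ or $\operatorname{Re}c>0$. Since $\operatorname{tr}\Delta=0$, we get $\Delta=0$. ∎

**Lemma 11.** *Let $Y\neq 0$ be traceless, let $U\subset Y^\perp$, and let $Q=Y\otimes Y$ be good.*

*(i) If $Y=v\ell$ is nilpotent and $v$ is nonconstant, then $(\ell\otimes\ell)h=0$ and $h$ preserves $v\otimes F$.*

*(ii) If $Y^2=I$ and $[h,Q]\neq0$, then, after a change of sign, $Y\mathbf 1=\mathbf 1$. Moreover $A=0$ and $C\neq0$ in (2.2).*

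*Proof.* (i) By Lemma 10, $\ell\otimes\ell$ is a left eigenvector of $k$. Its mass is nonzero, so $(\ell\otimes\ell)h=0$. Every term of $h$ other than $h_L\otimes I$ contributes a row of the form $\ell\otimes(\cdot)$. So $\ell h_L\in\mathbb C\ell$, and $h_L$ preserves $\mathbb Cv$, as do the $a_j$.

(ii) By Lemma 10, $k$ commutes with $Q$, and hence with $h_-=(h-QhQ)/2\neq0$. If $s=Y\mathbf 1$ were nonconstant, then $h(ss')=0$. By (2.1), $h$ would be diagonal modulo $\operatorname{span}(\mathbf 1,ss')\subset\ker h$. Then $h=k$, a contradiction.

So (2.2) applies. There is a $Q$-invariant left null vector $\pi$ of $h$ with mass 1. It kills $\sigma$ and $\sigma'$, so $A=0$ and $A'=-C\pi(\sigma\sigma')$.

Suppose $C=0$. Then $h_-$ kills the $h$-invariant space $\operatorname{span}(\mathbf 1,\sigma,\sigma')$ and sends $\sigma\sigma'$ to $C'\sigma'\neq0$. Commutation with $k$ gives $k\sigma'=(d+d')\sigma'$. On $\operatorname{span}(\sigma,\sigma')$ the trace of $h$ is $d+d'$, so the eigenvalues there are $d+d'$ and 0. Hence $h=k$ there, and $d=q=0$.

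Now $h\sigma=p\sigma'$ does not depend on the left site. Since rates are nonnegative, the left site never flips. Then $h(\sigma\sigma')=\sigma\,h\sigma'$, which gives $C'=0$, a contradiction. ∎

In the situation of (ii), the partial trace of $(I\otimes Y)h$ over the second site shows that
$$-\sum_j\langle b_j,Y\rangle a_j\quad\text{maps}\quad\mathbf 1\mapsto C\sigma,\quad\sigma\mapsto C'\mathbf 1.\tag{5.2}$$

## 6. The case $U,R\subset X^\perp$

Suppose $U,R\subset X^\perp$ for some traceless $X\neq0$. Then $\Omega_n(S,D)$ is a nonzero multiple of $X^{\otimes n}$, so $X\otimes X$ is good.

If $X=v\ell$ is nilpotent, then $v$ is nonconstant because $h$ transmits to the right. Lemma 11(i) and its mirror image show that $h$ is shielded.

If $X^2=I$, the operator in (5.2), with $Y=X$, is zero. So Lemma 11(ii) forces $[h,X\otimes X]=0$, and $h$ is free.

It remains to exclude $r=3$, and $r=2$ with $U\neq R$. When $r=2$ we write
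$$U=Y^\perp,\qquad R=Z^\perp,\qquad U\cap R=\mathbb Ce.$$

## 7. Excluding $r=3$, and $r=2$ with $J(Z,Y)\neq0$

### Cutting a string

For a functional $\phi$ on $\mathfrak{sl}_2$, put $J\phi=\sum_j\phi(a_j)b_j$. Contracting the first site of $\Omega_n(b,a)$ with $\delta_i$ and $f$ gives $\Omega_{n-1}(T_{i,f}b,a)$, where
$$T_{i,f}b=J\big(\delta_i[b,\cdot\,]f\big).$$
For a binary word $w$, let $\mathcal P_w\subset\operatorname{End}R$ be the span of the products of these maps with letters $w$. Identify $U$ with $R^*$ by making $(a_j)$ dual to $(b_j)$. Then a rank-one map $a(\cdot)\,b\in\mathcal P_w$ cuts a string into a string ending in $a$ and a string beginning with $b$. Call such $a$ and $b$ *accessible*.

The kernel of $x\mapsto\delta_ix$ on $\mathfrak{sl}_2$ is $\mathbb CE_{1-i,i}$. So the functionals $\delta_i[b,\cdot\,]f$, $f\in F$, are

- all functionals vanishing at $b$, if the entry $b_{i,1-i}$ is nonzero;
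- all multiples of $\phi_i:a\mapsto a_{i,1-i}$, if $b\ne0$ is diagonal.

*Let $r=3$.* A diagonal $b$ leads in one step to a nondiagonal one, and a nondiagonal $b$ leads to a plane. In any plane, one of the two off-diagonal entries is nonzero on a basis, so a further step gives $R$. Thus for each $b\neq0$ we have $\mathcal P_wb=R$ for some $w$.

Each $T_{i,f}$ with $f\neq0$ has rank 2. The condition $\ker T_{i,f'}\subset\operatorname{im}T_{i,f}$ is one bilinear equation in $(f,f')$. So a product of rank one exists.

*Let $r=2$.* A nondiagonal $b\notin\mathbb Ce$ leads in one step to all of $R$. A diagonal $b\notin\mathbb Ce$ leads to the two independent vectors $J\phi_0,J\phi_1$. The vector $e$ leads to $J\langle Z,\cdot\rangle$, which is not in $\mathbb Ce$ because $J(Z,Y)\neq0$.

If $f\neq0$ and $\delta_iYf=0$, then $T_{i,f}$ kills $e$. It is nonzero because $[R,U]=\mathfrak{sl}_2$. So a map of rank one exists.

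In both cases the maps $T_{i,f}$ have no common proper invariant subspace. Hence any nonzero $b\in R$ and $a\in U$ satisfy $a(Pb)\neq0$ for some product $P$. We can therefore join rank-one maps to each other, and to the ends $S$ and $D$. Proposition 8 and Lemma 9 give:
$$Q(b,a):=\Omega_2(b,a)\ \text{ is good whenever $b$ and $a$ are accessible.}$$

### When all nonzero vectors are accessible

Take generic $b\in R$ and $a\in U$, scaled so that $b^2=a^2=I$. Write $J$ in the product of their eigenbases, and let $j_{\pm\pm}$ be its four antidiagonal entries. Up to nonzero factors, these are the values $J(x,y)$ with $x\perp b$ and $y\perp a$ nilpotent.

All four are nonzero. Indeed, a nonzero linear form vanishes on at most two nilpotent lines. For $r=2$, the condition $J(Z,Y)\neq0$ lets us first choose $b$ with $J(x,Y)\neq0$ for both $x$, and then choose $a$ to avoid the zeros of both forms $J(x,\cdot)$. For $r=3$ only the second choice is needed.

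Also $j_{++}j_{--}-j_{+-}j_{-+}$ is, up to a nonzero factor, the determinant of $J$ on $b^\perp\times a^\perp$. It is generically nonzero since $r\ge2$.

The matrix $Q(b,a)$ is antidiagonal with entries $\pm4j_{\pm\pm}$. So it is invertible, and its square is $c_1I+c_2\,b\otimes a$ with $c_2\neq0$. By Lemma 10, $k$ commutes with $b\otimes a$, hence with all of $R\otimes U$. For $r=3$ this makes $k$ scalar, a contradiction.

For $r=2$, taking products shows that $k$ commutes with $Z\otimes I$ and $I\otimes Y$. So $k\in\operatorname{span}(I,Z)\otimes\operatorname{span}(I,Y)$. Since $b\otimes a$ anticommutes with $Z\otimes I$ and with $I\otimes Y$, we get $k=cI+c'Z\otimes Y$. As $k$ is semisimple and not scalar, $Y$ and $Z$ are invertible.

Now $h$ commutes with $Z\otimes Y$ and vanishes on one of its eigenspaces. In eigenbases of $Z$ and $Y$ this gives
$$J=c''Z\otimes Y+j\,E\otimes E'+j'E^{\mathsf T}\otimes E'^{\mathsf T},$$
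with off-diagonal matrix units $E,E'$. Here $c''\neq0$ and $r=2$, so exactly one of $j,j'$ is nonzero. Then $U$ is $E^\perp$ or $(E^{\mathsf T})^\perp$. So $Y$ is nilpotent, a contradiction.

### When some nonzero vector is not accessible

By mirror symmetry, suppose it lies in $R$. The description of the maps $T_{i,f}$ shows that $r=2$, and that the accessible lines in $R$ are exactly $\mathbb Ce$ and $\mathbb Cd$, with $d\notin U$ diagonal. Since $U$ then contains no nonzero diagonal matrix, all its nonzero vectors are accessible.

After exchanging 0 and 1 if necessary, $J\phi_0\in\mathbb Cd$ and $J\phi_1\in\mathbb Ce$. Also $J\langle Z,\cdot\rangle\in\mathbb Cd$, so $\phi_0(e)=0$. Hence
$$J=a\otimes d+c\,e\otimes e,\qquad a_{10}=e_{01}=0,\qquad c\,a_{01}e_{10}\neq0.$$

The good operator $Q(d,e)$ is a nonzero multiple of $E_{01}\otimes E_{10}$. Its row space is spanned by $\delta_1\otimes\delta_0$, so the state 10 is absorbing.

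The block of $h$ in which the left site goes from 1 to 0 is $c\,e_{10}e$ plus a scalar, and its row 0 now vanishes. So the rates of $11\to00$ and $11\to01$ form the row $\ell=c\,e_{10}(e_{10},\,e_{11}-e_{00})$. Its first entry is positive. Taking $Y=[e,a]$, direct multiplication shows that $\delta_0Y$ is a nonzero multiple of $\ell$.

The operators $Q(e,a')$, $a'\in U$, are all the $Y\otimes T$ with $T$ off-diagonal, and they are good. There are two possibilities.

- If $Y$ is invertible, $k$ commutes with all of them, hence with $I\otimes E_{00}$. Then $h$ kills the indicator that the right site is 0.
- If $Y$ is nilpotent, then $Y_{01}Y_{10}=-Y_{00}^2\neq0$. The row space of $Y\otimes E_{01}$ gives a stationary measure $\ell\otimes\delta_1$ that charges 11 but not 00.

Both contradict the positive rate of $11\to00$.

## 8. Excluding $r=2$, $U\ne R$, $J(Z,Y)=0$

Now $J=a\otimes e+e\otimes b$, where $a,b,e$ is a basis of $\mathfrak{sl}_2$. We have $[e,a]\propto Y$, $[b,e]\propto Z$ and $[Y,Z]\propto e$.

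In a nonzero term of a string, a bond carrying $a\otimes e$ cannot be followed by one carrying $e\otimes b$. So $\Omega_n(e,D)$ is a multiple of $Y^{\otimes n}$. Moreover:

**(∗)** If $b_0\in R+\mathbb CI$ is not in $\mathbb Ce+\mathbb CI$, then a functional at the last site reduces $\Omega_n(b_0,D)$ to a nonzero multiple of $Z^{\otimes(n-1)}$.

Indeed, the term using only $e\otimes b$ ends in $[b,D]\notin\mathbb CY$, while all other terms end in $[e,D]\in\mathbb CY$.

Up to a scalar, $S=\partial(a\mathbf 1)e+\partial(e\mathbf 1)b$. Proposition 8, Lemma 9 and their mirror images therefore give the following.

- If $e$ does not preserve the constants, then $h$ transmits both ways, and both $Y\otimes Y$ and $Z\otimes Z$ are good.
- If $e$ preserves the constants, then $Y\otimes Y$ is good. If $h$ also transmits to the left, then $Z\otimes Z$ is good too.

**Claim.** *If $Y\otimes Y$ is good, then $Y$ is nilpotent. The same holds for $Z$.*

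*Proof.* Suppose $Y^2=I$. Since $R\not\subset Y^\perp$, the rule does not commute with $Y\otimes Y$. So Lemma 11(ii) applies, and we use the notation of its proof. The operator (5.2) is a nonzero multiple of $e$. Hence $e$ does not preserve the constants, and neither does $Z$. It follows that $Z\otimes Z$ is good and that $h$ transmits to the left, so $p\neq0$ in (2.2).

The operator $k$ preserves $\operatorname{span}(\sigma,\sigma')\cap\ker h_-=\mathbb C\sigma$, so $k\sigma=\nu\sigma$ for some $\nu$. The $\nu$-eigenspace of $k$ is $h$-invariant, so it contains $\sigma$, $\sigma'$ and $h\sigma'$. Together with $\mathbf 1$ these form a basis. Thus $\nu\neq0$ is a triple eigenvalue of $h$, and $\ker h=\mathbb C\mathbf 1$.

An invertible $Z$ would give $Z\mathbf 1\otimes Z\mathbf 1\in\ker h$, which is impossible. So $Z=\hat v\hat\ell$ with $\hat v$ nonconstant. By the mirror image of Lemma 11(i), $\hat\ell\otimes\hat\ell\propto\pi$. Therefore $\hat v\propto\sigma$, and $h$ preserves $F\otimes\sigma$. This gives $q=A'=B=0$. Since $e\in R$ preserves $\mathbb C\sigma$, also $C'=0$.

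Now (2.2) is triangular, with $d=d'=d+d'=\nu\neq0$. This is absurd. The statement for $Z$ is the mirror image. ∎

Thus $Y=v\ell$ with $v$ nonconstant, and $(\ell\otimes\ell)h=0$. Two cases remain.

### 8.1. The operator $e$ preserves the constants

Then $e$ is diagonal in the basis $(\mathbf 1,v)$, and $Z$ is off-diagonal. If $Z$ were invertible, $h$ would transmit to the left, contrary to the Claim. So we can normalise $Y:\mathbf 1\mapsto v\mapsto0$ and $Z:v\mapsto\mathbf 1\mapsto0$. Let $N=YZ$, the projection onto $v$. The equations $h\mathbf 1=0$ and $(\ell\otimes\ell)h=0$ remove the off-diagonal one-site terms, so
$$h=p\,Y\otimes N+q\,N\otimes Z+\Delta,\qquad pq\neq0.$$
Here $\Delta$ is diagonal, with eigenvalues $0,d_1,d_2,d_3$ on $\mathbf 1,v,v',vv'$.

Let $G=\lambda_1h_1+\lambda_2h_2$ on three sites, with semisimple part $K$. It preserves $W=v\otimes F\otimes F$ and $W_0=v\otimes F\otimes\mathbf 1$. On $W/W_0$, in the basis $v\otimes\mathbf 1\otimes v$, $v\otimes v\otimes v$, its matrix is
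$$\begin{pmatrix}\lambda_1d_1+\lambda_2d_2&\lambda_1q\\\lambda_2p&(\lambda_1+\lambda_2)d_3\end{pmatrix}.$$
Fix $\lambda_1,\lambda_2>0$ for which the two eigenvalues are distinct. Then $K=G$ on $W/W_0$. Let $\chi$ be the functional giving the coefficient of $v^{\otimes3}$. Since $p\neq0$,
$$\chi|_W\text{ is not a left eigenvector of }K|_W.\tag{8.1}$$

It follows that $K$ does not commute with $N_3=I\otimes I\otimes N$. Otherwise it would commute with $[G,N_3]=\lambda_2q\,I\otimes N\otimes Z$, whose restriction to $W$ has row space $\mathbb C\chi$. So $N_3$ has a nonzero component in a generalised eigenspace of $\operatorname{ad}G$ with eigenvalue $c\neq0$. Hence some linear functional $\Phi$ satisfies $\Phi(e^{sG}N_3e^{-sG})=e^{cs}$.

Take a chain $1,\dots,n$. On its left place a site 0, and to the left of that a three-site block with generator $(j/c)G$. Join the three parts by bonds of speeds $\varepsilon_1,\varepsilon_2$. Lemma 6 applies to the whole chain, complex speeds being allowed by analytic continuation. The coefficient of $\varepsilon_1\varepsilon_2$ in the evolved operator $D$ is
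$$\int_{0<s'<s<\tau}\big[h_{-1}(s'),[h_0(s),D(\tau)]\big]\,ds'\,ds,$$
where the evolution is now that of the decoupled parts.

At site 0 only the three independent commutators $[N,Y]$, $[Z,Y]$, $[Z,N]$ occur. Extract the coefficient of the last one, and apply $\Phi$ on the block. These operations, and the extraction of the $\varepsilon_1\varepsilon_2$ coefficient, multiply the rank bound by an absolute constant.

The result is a nonzero multiple of (5.1), with $g_j(s)=e^{js}-1$ and with $b$ replaced by $b_0=qZ+(\text{an operator diagonal in the basis }\mathbf 1,v)$. By Lemma 7, (∗) and Lemma 9, the operator $Z^{\otimes3}$ is good for $G$. Its row space is $\mathbb C\chi$, so Lemma 10 contradicts (8.1).

### 8.2. The operator $e$ does not preserve the constants

Now also $Z=\hat v\hat\ell$, with $\hat v$ nonconstant and independent of $v$. By Lemma 11(i), $h$ preserves $v\otimes F$ and $F\otimes\hat v$, and its image lies in $\operatorname{span}(v\otimes\hat v,\hat v\otimes v)$. So $h$ maps $v\otimes v$, $v\otimes\hat v$ and $\hat v\otimes\hat v$ into $\mathbb C\,v\otimes\hat v$. Since $h\mathbf 1=0$, it maps $\hat v\otimes v$ there too.

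Thus $h$ has rank one, and its nonzero rows are indexed by the support of $v\otimes\hat v$. Two proportional nonzero rows of a generator are supported on the two corresponding states, so this support has at most two points. If it had two, they would share a coordinate. That site would never flip, giving $r\le1$.

So $v$ and $\hat v$ are multiples of different indicators. Then $e$ is diagonal and there are no double flips. Up to reflection, the rule is
$$01\to11\text{ at rate }p>0,\qquad01\to00\text{ at rate }q>0.\tag{8.2}$$

**Randomising the initial state.** Start from $(01)(01)\cdots(01)$, and let the speeds inside the pairs tend to infinity. Each pair becomes 11 with probability $m=p/(p+q)$ and 00 otherwise, independently. After any slow transition, the affected pair again settles instantly. So the pairs follow (8.2) with the rates $p^2/(p+q)$ and $q^2/(p+q)$.

Renaming the rates, we conclude that Lemma 4(i) holds for a rule of the form (8.2) with an i.i.d. Bernoulli($m$) initial law, where $0<m<1$. We contradict this using Lemma 5.

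When $z=0$ on a bond, we have $\kappa=0$ and
$$\alpha=qm>0,\qquad\beta=p(1-m)>0,\qquad\gamma=m(1-m)(p(1-m)+qm)>0.$$
Call the corresponding step of (4.1) *plain*.

**(∗∗)** If plain steps from a pair $(u_0,w_0)$ of real polynomials give $u_j(1)=0$ for all $j\ge1$, then $u_0=w_0=0$.

To prove this, put $g_j=u_j+cw_j$ with $c=\gamma/(\alpha+\beta)$. Then $g_{j+1}'=\alpha g_j$ and $g_{j+1}(1)=0$. So $g_j=(-\alpha V^*)^jg_0$, while $w_j=(\beta V^*)^jw_0$. From $u_j(0)=0$ we obtain
$$(-\alpha)^j\int_0^1s^{j-1}g_0\,ds=c\,\beta^j\int_0^1s^{j-1}w_0\,ds.$$
The high moments of a nonzero real polynomial are nonzero and of constant sign. Hence $g_0=w_0=0$, which proves (∗∗).

We now choose $B=\{0=x_1<\dots<x_M\}$ inductively. At each of $x_2,\dots,x_M$ we allow the two values $z=0$ and $z=-1/(1-m)$. Elsewhere $z=0$. With the second value, $f$ is a multiple of the indicator of 0 and $\varphi$ is a multiple of $\delta_1$. The bond entering that site then has $\kappa=-q/(1-m)^2\neq0$. The bond leaving it has $\kappa=0$ and the plain value of $\beta$.

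Let $W_i$ be the real span of the pairs $(u,w)$ obtained at site $x_i+1$. Let $n_i$ be the dimension of its projection to $w$, so that $n_1=1$. By (∗∗) and finite dimensionality, there is an $L$ such that, for plain steps from $W_i$, the conditions $u_j(1)=0$ for $1\le j\le L$ already force the initial pair to vanish. Let $\mathcal U$ and $\mathcal W$ be the spaces of the resulting polynomials $u_L$ and $w_L$.

Since $V^*$ is injective, $\dim\mathcal W=n_i$. Each $w_j$ vanishes at 1 to order at least $j$. Suppose $u_L$ vanishes at 1 to order at least $L$. Then $u_{j+1}'=\alpha u_j+\gamma w_j$ shows, by downward induction, that each $u_j$ vanishes at 1 to order at least $j$. So the initial pair is zero. It follows that $\dim\mathcal U=\dim W_i\ge n_i$ and $\mathcal U\cap\mathcal W=0$.

Put $x_{i+1}=x_i+L+2$. The two choices of $z$ at this site make the projection of $W_{i+1}$ to $w$ equal to $(V^*)^2(\mathcal U+\mathcal W)$. Thus $n_{i+1}\ge2n_i$.

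By (∗∗), the sequences $(u_y(1))_{y>x_M}$ span a space of dimension at least $2^{M-1}$. On the other hand, as a function of $y$, the derivative in Lemma 5 is the covariance of $\eta_1(y)$ with a fixed function of the sites in $B$. So Lemma 4(i) bounds that dimension by $M(2M-1)$. For large $M$ this is a contradiction.

## 9. End of the proof of Theorem 1

Sections 4–8 show that (P) implies (b). Condition (a) implies (P), because speeds may be zero. Section 3 gives (b)⇒(a) and (b)⇔(c).

If (b) fails, then so does (P). There are then an interval $\Lambda$, an initial word, speeds, and a polynomial that vanishes on $\mathcal V_\Lambda$ but not at the resulting correlations.

In the infinite system, evaluate this polynomial at the correlations of $\eta_t|_\Lambda$. The value is an entire function of the speeds of the finitely many bonds meeting $\Lambda$, since these bonds form a bounded perturbation of the generator. It is not identically zero, as we see by switching off the two boundary bonds and dividing the chosen interior speeds by $t$. So it is nonzero for almost all speeds. It vanishes for every Pfaffian law and every weak limit of Pfaffian laws. This proves the last assertion. ∎
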